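\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\nsw}{NSW}
\DeclareMathOperator{\opt}{OPT}
\DeclareMathOperator{\Var}{Var}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}

\title{Approximating Nash Social Welfare\\ in Many-to-Many Matching Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Nash social welfare (NSW) in markets of bilateral contracts. The participants are the vertices of a graph and the contracts are its edges. Each participant has a weight, a monotone submodular valuation, and lower and upper quotas on the number of contracts she signs. Constant-factor approximations were known for the allocation of items and, assuming equal weights or additive valuations, for many-to-one markets.

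We give the first constant-factor approximation for the general problem. The ratio is $3e+\eps$ for arbitrary graphs and weights, and no quota is violated. For bipartite graphs the ratio is $3.49$, which is below the best published ratio, $3.56$, for the special case of allocating items. Our main tool is a rounding theorem for degree-constrained subgraphs of non-bipartite graphs. It preserves the marginals $z$, and for every monotone submodular function at every vertex it does as well as independent sampling with probabilities $1-\sqrt{1-z}$.
\end{abstract}

\section{Introduction}
The Nash social welfare (NSW) of an outcome is the weighted geometric mean of the agents' values. It originates in bargaining theory~\cite{Nash}, does not depend on the units in which the agents report their values, and has strong fairness properties~\cite{CKM}. Most algorithmic work on NSW concerns the allocation of items, where each decision benefits one agent. In a matching market each decision concerns two parties: a firm and a consultant, a paper and a referee, or two members of a network who agree to collaborate. Both parties have preferences, and both may enter several such relationships, within given limits.

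We model a market by a loopless multigraph $G=(V,E)$. Let $E_i$ be the set of edges at $i\in V$, and write $M_i=M\cap E_i$ for $M\subseteq E$. Every vertex has integer \emph{quotas} $0\le \underline b_i\le\overline b_i$, and $M$ is a \emph{factor} if $\underline b_i\le |M_i|\le\overline b_i$ for all $i$. The vertices have weights $w_i\ge0$ that sum to one. Those in $\A=\{i:w_i>0\}$ are the \emph{agents}, and each agent has a monotone submodular valuation $v_i:2^{E_i}\to\R_+$. The \emph{many-to-many NSW problem} is
\begin{equation}\label{eq:problem}
\opt=\max\Big\{\nsw(M):=\prod_{i\in\A}v_i(M_i)^{w_i}\;:\; M\text{ is a factor of }G\Big\}.
\end{equation}
The classical, or \emph{one-sided}, problem is the bipartite case in which one side consists of items, with weight zero and upper quota one, and the other side has no quotas.

\paragraph{Computational complexity}
Cole and Gkatzelis~\cite{CG} gave the first constant-factor algorithm for the one-sided problem with additive valuations and equal weights. The ratio $e^{1/e}+\eps$ is now known for all weights~\cite{BKV,FL}, and slightly less for equal weights~\cite{Vis}. With equal weights, constant factors followed for Rado~\cite{GHV} and submodular~\cite{LV,GHLVV} valuations. Feng, Hu, Li and Zhang~\cite{FHLZ} obtained a constant for submodular valuations with arbitrary weights, and Bei et al.~\cite{BFHLZ} reduced it to $3.56+\eps$. Any ratio below $e/(e-1)$ is NP-hard to achieve~\cite{GKK}.

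Much less is known with quotas or with preferences on both sides. Gupta et al.~\cite{Gupta} formulated NSW maximization under lower and upper quotas on both sides of a bipartite graph, and gave an integer program and heuristics. Jain and Vaish~\cite{JV} introduced NSW with two-sided preferences for \emph{many-to-one} markets, where each worker joins one firm. The closest work to ours is by Gokhale, Sagar, Vaish, Viswanathan and Yadav~\cite{Gokhale}. For the one-sided submodular problem with upper quotas and equal weights they obtain the ratio $6+\eps$. For many-to-one markets they obtain $1.33$ with equal weights, even for subadditive valuations, and $e^{1/e}+\eps$ with arbitrary weights and additive valuations.

A many-to-one matching has fewer contracts than participants. With equal weights, the AM--GM inequality then shows that only a constant factor is lost by counting just the best contract of each agent. This fails if the weights differ or if both sides sign many contracts. To our knowledge, no constant factor was known for submodular valuations in either case. For non-bipartite graphs we know of none even for additive valuations.

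\paragraph{Our contributions}
We show that problem~\eqref{eq:problem} has a constant-factor approximation in full generality. Our algorithms use only value queries. They always return a factor if one exists, and they achieve the stated ratio with high probability.

\begin{theorem}[Main]\label{thm:main}
For every $\eps>0$, there is a randomized polynomial-time $(3e+\eps)$-approximation algorithm for the many-to-many NSW problem with monotone submodular valuations, for arbitrary graphs, weights and quotas.
\end{theorem}

For bipartite graphs the guarantee is stronger. It also improves the ratios $3.56+\eps$ and $6+\eps$ quoted above.

\begin{theorem}\label{thm:bip}
If $G$ is bipartite, there is a randomized polynomial-time $3.49$-approximation algorithm.
\end{theorem}

Table~\ref{tab} compares these bounds with earlier ones. We also show that no finite ratio is possible, unless $\mathrm P=\mathrm{NP}$, if contracts may have three parties or if quotas are replaced by partition matroids.

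\begin{table}[h]
\centering
\begin{tabular}{|l|l|c|}
\hline
\textbf{Market}&\textbf{Earlier work}&\textbf{This paper}\\\hline\hline
One-sided&$3.56+\eps$ \cite{BFHLZ}&$3.49$\\\hline
One-sided, upper quotas&$6+\eps$, equal weights only \cite{Gokhale}&$3.49$\\\hline
Many-to-one&$1.33$, equal weights only \cite{Gokhale}&$3.49$\\\hline
Many-to-many, bipartite&no constant known&$3.49$\\\hline
Many-to-many, any graph&no constant known&$3e+\eps$\\\hline
\end{tabular}
\caption{Approximation ratios for submodular valuations. The last column holds for all weights.}\label{tab}
\end{table}

\subsection{Main ideas}
A single agent with value zero makes the whole objective zero. The established remedy is to give each agent one item by a matching and to treat the remaining items fractionally, as in the mixed relaxation of Garg, Husi\'c and V\'egh~\cite{GHV}. Following~\cite{FHLZ}, and in the terminology of~\cite{Chen}, we split each bundle into one edge, its \emph{head}, and the rest, its \emph{tail}. In a market the heads cannot be matched separately. They use up the quotas of other agents, and an edge can be the head at one end and in the tail at the other. We therefore encode heads and tails together as a factor of an auxiliary graph.

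We round fractional factors by the swap rounding scheme of Chekuri, Vondr\'ak and Zenklusen~\cite{CVZ}. The usual analysis rests on the convexity of the multilinear extension when one coordinate rises and one falls~\cite{CCPV,HO}. Odd cycles can force two edges at a vertex to rise together, and this convexity is then lost. We show that two is the worst case, and that the substitution $z\mapsto1-\sqrt{1-z}$ restores convexity.

It remains to choose the point to be rounded. At each fractional point we construct an affine function that is at least $\log\opt$ at the optimal solution, and whose value at the given point is attained by the rounding up to an additive constant. Online gradient ascent then finds a good point.

In a bipartite graph we can reselect the heads so that each agent's head is at least as valuable as every edge of her tail. In a general graph this is impossible: on a triangle, the three agents cannot each get exactly one of their two edges. A head can then be arbitrarily poor just when the tail is empty. We deal with this by comparing each head with an independent sample of the tail. An elementary inequality, Lemma~\ref{lem:clock}, shows that the comparison loses at most a factor $e$, however widely the values are spread.

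\subsection{Further related work}
\paragraph{Fairness in matching markets}
Freeman, Micha and Shah~\cite{FMS} study envy-freeness and maximin shares for many-to-many matchings. NSW has also been considered for public goods~\cite{GKM} and for hedonic games~\cite{PS}. For XOS valuations and arbitrary weights, polynomially many demand queries do not give a constant factor even in the one-sided problem~\cite{Chen}. Thus Theorem~\ref{thm:main} does not extend to that class.

\paragraph{Dependent rounding}
In bipartite graphs, Gandhi et al.~\cite{GKPS} preserve marginals and degrees and obtain negative correlation at each vertex. Budish et al.~\cite{BCKM} round bipartite assignments with guarantees for additive utilities on both sides. In general graphs, preserving marginals and degrees is incompatible with negative correlation; see Remark~\ref{rem:tight}.

\paragraph{Organization of the paper}
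Section~\ref{sec:prelim} fixes notation and proves two simple bounds. Section~\ref{sec:overview} states the main lemmas and derives both theorems from them. Sections~\ref{sec:round}--\ref{sec:ascent} prove these lemmas. Section~\ref{sec:limits} contains an application and the hardness results, and Section~\ref{sec:concl} lists open questions.

\section{Preliminaries}\label{sec:prelim}
Let $m=|E|$. Logarithms are natural, and $0/0=0$. We write $S+j$ and $S-j$ for $S\cup\{j\}$ and $S\setminus\{j\}$, and $\chi_S$ for the incidence vector of $S$. Weights and values are rational. Running times are polynomial in the size of the graph, the bit length of these numbers, and $1/\eps$. All random choices below can be implemented up to exponentially small error in total variation, which we ignore.

We use the following classical result~\cite[Chapter 35]{Sch}. Given a multigraph with lower and upper quotas and rational edge weights of any sign, one can find a maximum-weight factor, or decide that no factor exists, in polynomial time.

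\subsection{Valuation functions}
For a set function $g$, let $g(j\mid S)=g(S+j)-g(S)$. The function is \emph{monotone submodular} if $g(j\mid S)\ge g(j\mid T)\ge0$ whenever $S\subseteq T$. Composing it with a concave nondecreasing function preserves this property. A \emph{valuation} is a monotone submodular function $v$ with $v(\emptyset)=0$, and we write $v(j)=v(\{j\})$. Every valuation satisfies
\begin{align}
v(S)&\le v(T)+\sum_{j\in S}v(j\mid T)&&\text{for all }S,T,\label{eq:upper}\\
\sum_{j\in T}v(j\mid T-j)&\le v(T)&&\text{for all }T.\label{eq:self}
\end{align}

For $p\in[0,1]^J$, let $R(p)$ be the random set that contains each $j\in J$ independently with probability $p_j$. The \emph{multilinear extension} of a monotone submodular $g$ is $F(p)=\Ex\, g(R(p))$. It satisfies $\partial_jF(p)\ge\Ex\,g(j\mid R(p))\ge0$, $\partial_{jk}F\le0$ and $\partial_{jj}F=0$; see~\cite{CCPV}.

\subsection{Two simple bounds}
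\begin{lemma}\label{lem:sample}
Let $v$ be a valuation and $R=R(p)$.
\begin{enumerate}[label=(\roman*)]
\item $\sum_j p_j\,\Ex\big[v(j\mid R)/v(R+j)\big]\le1$.
\item If $v(j)\le1$ whenever $p_j>0$, then $\Var v(R)\le\Ex\,v(R)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The event $j\in R$ is independent of $R-j$. Hence~\eqref{eq:self} gives
\[
1\ge\Ex\sum_{j\in R}\frac{v(j\mid R-j)}{v(R)}=\sum_jp_j\,\Ex\frac{v(j\mid R-j)}{v(R+j)},
\]
and (i) follows since $v(j\mid R-j)\ge v(j\mid R)$. Part (ii) is the usual variance bound for self-bounding functions~\cite[Chapter 3]{BLM}. The Efron--Stein inequality gives $\Var v(R)\le\Ex\sum_{j\in R}v(j\mid R-j)^2$. Each of these marginal values is at most one, so~\eqref{eq:self} applies.
\end{proof}

\begin{lemma}\label{lem:clock}
Let $Z$ be a positive random variable with finite support, and let $\varphi(c)=\Ex[1/(c+Z)]$ for $c>0$. Then $-\Ex\log\varphi(Z)\le\Ex\log Z+1$.
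\end{lemma}
\begin{proof}
Let $Z'$ be a copy of $Z$ and let $\xi,\xi'$ be exponential variables of rate one, with all four independent. Put $W=\xi/Z$ and $W'=\xi'/Z'$. Given $Z$ and $Z'$, these are exponential with rates $Z$ and $Z'$, so $W<W'$ has probability $Z/(Z+Z')$. The variable $X=\Pr[W<W'\mid W]$ therefore satisfies $\Ex[X\mid Z]=Z\varphi(Z)$. Since $W$ and $W'$ are independent and have the same continuous distribution, $X$ is uniform on $(0,1)$. By Jensen's inequality, $\Ex\log(Z\varphi(Z))\ge\Ex\log X=-1$.
\end{proof}

\section{Overview of the approach}\label{sec:overview}
We divide the argument into four phases.
\begin{enumerate}[label=\textbf{Phase \Roman*},align=left,leftmargin=*]
\item Define a polytope $P$ whose vertices are factors with one head for each agent.
\item Round a given point of $P$.
\item Construct an affine upper bound that the rounding nearly attains at the given point.
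\item Find a point whose affine bound is at least about $\log\opt$.
\end{enumerate}

\subsection{Phase I: Heads and tails}
We define a graph $H$ with quotas, whose vertices we call \emph{nodes}.
\begin{itemize}
\item Each agent $i$ has a \emph{head node} with both quotas equal to one, and a \emph{tail node} with quotas $\max\{\underline b_i-1,0\}$ and $\overline b_i-1$. Each $i\in V\setminus\A$ has only a tail node, with quotas $\underline b_i$ and $\overline b_i$.
\item Each edge $j\in E$ with endpoints $i,k$ gives two adjacent nodes $j_i,j_k$, with all quotas equal to one.
\item Each node $j_i$ is joined to the tail node of $i$. If $i\in\A$ and $v_i(j)>0$, it is also joined to the head node of $i$.
\end{itemize}
The graph $H$ has at most $5m$ edges. It is bipartite if $G$ is: put the head and tail nodes of $i$ on the side of $i$, and the nodes $j_i$ on the other side.

A factor of $H$ either contains the edge $j_ij_k$, or attaches both $j_i$ and $j_k$ to head or tail nodes. Let $M$ be the set of edges $j$ of the second kind. This is a bijection between factors of $H$ and pairs $(M,(a_i)_{i\in\A})$, where $M$ is a factor of $G$ and each \emph{head} $a_i\in M_i$ has $v_i(a_i)>0$. The edges at the tail node of agent $i$ represent $M_i-a_i$.

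A set of positive value contains an edge of positive value. Thus $G$ has a factor of positive NSW exactly when $H$ has a factor. We assume this from now on, since otherwise any factor of $G$ is optimal. We also scale each valuation so that its positive singleton values lie in $[1,U]$, where $\log U$ is polynomially bounded.

Let $P$ be the convex hull of the incidence vectors of factors of $H$. Points of $P$ are always given as explicit convex combinations of factors. For $z\in\R^{E(H)}$, we write $y_{ij}$ and $x_{ij}$ for its coordinates on the edges from $j_i$ to the head node and to the tail node of $i$, with $y_{ij}=0$ if the former edge is absent. Fix an optimal factor $M^*$, and let the head of each agent $i$ be an edge of $M_i^*$ with the largest singleton value. We denote the corresponding vertex of $P$ by $z^*$.

\subsection{Phase II: Rounding a fractional factor}
The next theorem is proved in Section~\ref{sec:round}.

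\begin{theorem}\label{thm:round}
Let $z$ be a convex combination of factors of a loopless multigraph with quotas. Let $r=2$, or let $r=1$ and the graph be bipartite. In polynomial time we can sample a factor $N$ such that
\begin{enumerate}[label=(\roman*)]
\item $\Ex\,\chi_N=z$;
\item for every node $u$ and every monotone submodular function $g$ on the edges at $u$,
\[
\Ex\,g(N_u)\ge\Ex\,g(R(p)),\qquad\text{where }p_j=1-(1-z_j)^{1/r}\text{ for each edge $j$ at $u$}.
\]
\end{enumerate}
\end{theorem}

For $z\in P$, let $M(z)$ be the random factor of $G$ obtained by applying the theorem to $H$. We use only the following two properties of it.

\begin{corollary}\label{cor:round}
For $i\in\A$, let $a_i$ be the head of $i$ in $M(z)$ and let $Z_i=v_i(M(z)_i)$.
\begin{enumerate}[label=(\alph*)]
\item $\Pr[a_i=j]=y_{ij}$, and always $Z_i\ge v_i(a_i)>0$.
\item If $Q:\R_+\to\R$ is convex and nonincreasing and $0\le p\le x_i/r$, then $\Ex\,Q(Z_i)\le\Ex\,Q(v_i(R(p)))$.
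\end{enumerate}
\end{corollary}
\begin{proof}
Part (a) follows from (i) and monotonicity. For (b), apply (ii) to $g=-Q\circ v_i$ at the tail node of $i$, and use $Z_i\ge v_i(M(z)_i-a_i)$ and $1-(1-t)^{1/r}\ge t/r$.
\end{proof}

\subsection{Phase III: Affine upper bounds}
Fix a rational $\delta\in(0,1)$ and let $B=\lceil1+\log(U/\delta)\rceil$.

\begin{definition}
An \emph{upper bound} is an affine function $L$ on $\R^{E(H)}$ such that $L(z^*)\ge\log\opt$ and all coefficients of its linear part are at most $B$ in absolute value. For $z,z'\in P$, the pair $(L,z')$ is \emph{$\alpha$-tight at $z$} if
\[
L(z)\le\Ex\log\nsw(M(z'))+\log\alpha+m\delta .
\]
\end{definition}

In the following two lemmas, the running time is also polynomial in $1/\delta$ and $\log(1/\beta)$, where $\beta\in(0,1)$ is given. The coefficients of $L$ are explicit expressions that can be evaluated to any precision. The proofs are in Sections~\ref{sec:general} and~\ref{sec:bip}.

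\begin{lemma}\label{lem:general}
Given $z\in P$, we can compute in randomized polynomial time an upper bound $L$ such that $(L,z)$ is $3e$-tight at $z$ with probability at least $1-\beta$.
\end{lemma}

\begin{lemma}\label{lem:bip}
Let $G$ be bipartite and $\alpha_0=\frac{2e-1}{e-1}\,e^{3/10}<3.486$. Given $z\in P$, we can compute in randomized polynomial time an upper bound $L$ and a point $z'\in P$ such that $(L,z')$ is $\alpha_0$-tight at $z$ with probability at least $1-\beta$.
\end{lemma}

\subsection{Phase IV: Finding a good fractional point}
The upper bound depends on the point, so we cannot simply maximize it. The next lemma, proved in Section~\ref{sec:ascent}, resolves this.

\begin{lemma}\label{lem:ascent}
Suppose that an oracle returns an upper bound for each point of $P$ presented to it. In time polynomial in the input size and $1/\delta$, we can present points $z_1,\dots,z_T\in P$ such that the answers $L_1,\dots,L_T$ satisfy $L_t(z_t)\ge\log\opt-7m\delta$ for some $t$. The number $T$ is fixed in advance.
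\end{lemma}

Both theorems now follow.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:bip}]
Let $\alpha=3e$ in general and $\alpha=\alpha_0$ for bipartite $G$. Fix a rational $\eps'\in(0,1]$ and let $\delta=\eps'/(16m)$. Run Lemma~\ref{lem:ascent}, using Lemma~\ref{lem:general} or~\ref{lem:bip} with $\beta=2^{-m}/T$ as the oracle. This gives pairs $(L_t,z_t')$, where $z_t'=z_t$ in the general case. With probability at least $1-2^{-m}$, every pair is $\alpha$-tight at its point $z_t$. Fix such a run. Then for some $t$, the variable $X=\log\opt-\log\nsw(M(z_t'))$ satisfies
\[
\Ex X\le\log\alpha+8m\delta=\log\alpha+\eps'/2 .
\]
Since $X\ge0$ and $\log\alpha<2.1$, Markov's inequality gives $\Pr[X\le\log\alpha+\eps']\ge\eps'/7$.

We round each $z_t'$ independently $\lceil7m/\eps'\rceil$ times and return the best factor found, comparing values of $\log\nsw$ up to an additive $\eps'$. With probability $1-O(2^{-m})$, the ratio is at most $\alpha e^{2\eps'}$. Taking $\eps'$ to be a small constant multiple of $\min\{\eps,1\}$ proves Theorem~\ref{thm:main}. Taking $\eps'=10^{-4}$ proves Theorem~\ref{thm:bip}.
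\end{proof}

\section{Phase II: Rounding a fractional factor}\label{sec:round}
We first show that two factors admit an exchange that is small at every node. We then give a potential that is convex along such exchanges. Throughout, $r$ is as in Theorem~\ref{thm:round}.

\begin{lemma}\label{lem:exchange}
Given factors $N\ne N'$, we can find in polynomial time a nonempty set $C\subseteq N\triangle N'$ such that $N\triangle C$ and $N'\triangle C$ are factors, and every node meets at most $r$ edges of $C\cap N$ and at most $r$ edges of $C\cap N'$.
\end{lemma}
\begin{proof}
Colour $N\setminus N'$ red and $N'\setminus N$ blue. Call $C$ \emph{conformal} if, at each node $u$, its red degree minus its blue degree lies between $0$ and $|N_u|-|N'_u|$. In that case the degrees of $N\triangle C$ and $N'\triangle C$ at $u$ lie between $|N_u|$ and $|N_u'|$, so both sets are factors.

At each node, pair red edges with blue edges until one colour is exhausted. Following the pairs decomposes $N\triangle N'$ into alternating trails. Each trail is either closed and of even length, or it starts and ends with edges that are unpaired at the respective end nodes. Take one trail $u_0,j_1,u_1,\dots,j_k,u_k$.

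Suppose that $u_s=u_t$ for some $s<t$ of equal parity. Choose such a pair with $t-s$ minimum, and let $C=\{j_{s+1},\dots,j_t\}$. This is a closed alternating trail of even length. Each position $s,\dots,t-1$ contributes one red and one blue edge to its node, so $C$ is conformal. By minimality, a node occupies at most one of these positions of each parity.

Otherwise the trail is of the second kind, and we let $C$ be the whole trail. Its only imbalances come from its two ends. The edges there are unpaired, so they belong to the surplus of their nodes, and $C$ is conformal. Again a node occupies at most one position of each parity, and each position contributes at most one edge of each colour.

This proves the claim for $r=2$. In a bipartite graph all positions of a node have the same parity, which proves it for $r=1$.
\end{proof}

\begin{lemma}\label{lem:convex}
Let $F$ be the multilinear extension of a monotone submodular function on $J$. Let $\pi(t)=1-(1-t)^{1/r}$ and $\Phi(z)=F\big((\pi(z_j))_{j\in J}\big)$. Suppose that $d\in\{0,\pm1\}^J$ has at most $r$ entries $+1$ and at most $r$ entries $-1$. Then $\Phi$ is convex on every segment in $[0,1]^J$ with direction $d$.
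\end{lemma}
\begin{proof}
By continuity it suffices to consider an interior point $z$ of the segment. All indices below range over the support of $d$, where $0<z_j<1$. Put $s_j=1-\pi(z_j)$ and $\xi_j=1/(r(1-z_j))$. Then
\[
\pi'(z_j)=\xi_js_j,\qquad \pi''(z_j)=(r-1)\xi_j^2s_j .
\]
Let $\lambda_j=s_j\partial_jF\ge0$ and $\lambda_{jk}=-s_js_k\partial_{jk}F\ge0$, with the derivatives taken at $\pi(z)$. The function $\partial_jF$ is affine in coordinate $k$, and it is still nonnegative when this coordinate is raised to one. Hence $\partial_jF+s_k\partial_{jk}F\ge0$. This gives $\lambda_{jk}\le\lambda_j$, and by symmetry $\lambda_{jk}\le\lambda_k$.

The second derivative of $\Phi$ in direction $d$ is
\[
(r-1)\sum_j\xi_j^2\lambda_j-2\sum_{j<k}d_jd_k\,\xi_j\xi_k\lambda_{jk}.
\]
Pairs with $d_j\ne d_k$ contribute nonnegatively. For a pair with $d_j=d_k$ we have $2\xi_j\xi_k\lambda_{jk}\le\xi_j^2\lambda_j+\xi_k^2\lambda_k$. Each index lies in at most $r-1$ such pairs, so the second derivative is nonnegative.
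\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:round}]
Take two factors $N,N'$ of the convex combination, with coefficients $\rho,\rho'>0$. While they differ, find $C$ by Lemma~\ref{lem:exchange}. With probability $\rho'/(\rho+\rho')$ replace $N$ by $N\triangle C$, and otherwise replace $N'$ by $N'\triangle C$. Either choice decreases $|N\triangle N'|$. Once $N=N'$, merge the two terms, and continue until one factor remains. This takes polynomially many steps.

In one step, let $d=\chi_{C\cap N'}-\chi_{C\cap N}$. The current point moves by $\rho d$ with probability $\rho'/(\rho+\rho')$, and by $-\rho'd$ otherwise. The expected move is zero, which proves (i). For (ii), let $\Phi$ be the function of Lemma~\ref{lem:convex} for $g$. The restriction of $d$ to the edges at $u$ satisfies the hypothesis of that lemma, so no step decreases $\Ex\,\Phi$. Initially $\Phi=\Ex\,g(R(p))$. At the end $\Phi=g(N_u)$, because $\pi(0)=0$ and $\pi(1)=1$.
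\end{proof}

\begin{remark}\label{rem:tight}
The function $1-\sqrt{1-t}$ cannot be increased at any $t\in(0,1)$. Take two triangles that share a node $u$, and require degree two at $u$ and degree one elsewhere. There are two factors, and in each of them both edges at $u$ lie in the same triangle. Give the factors coefficients $t$ and $1-t$. Let $g(S)=1$ if $S$ contains an edge at $u$ of the first factor, and $g(S)=0$ otherwise. Every rounding that satisfies (i) has $\Ex\,g(N_u)=t$, whereas sampling these two edges independently with probability $p$ gives $1-(1-p)^2$.
\end{remark}

\section{Phase III: Affine upper bounds}
In both lemmas we take $L=\sum_{i\in\A}w_iL_i$, where $L_i$ depends only on the coordinates $(x_i,y_i)$. The weights sum to one. It therefore suffices that each $L_i$ has linear coefficients at most $B$ in absolute value and satisfies
\begin{align}
L_i(z^*)&\ge\log v_i(M_i^*)&&\text{always},\label{eq:valid}\\
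L_i(z)&\le\Ex\log Z_i+\log\alpha+m\delta&&\text{with probability at least }1-\beta/|\A|,\label{eq:tight}
\end{align}
where $Z_i=v_i(M(z')_i)$. We fix an agent and omit the index $i$ from $v,x,y,a$ and $Z$. The variables of $L_i$ are written $\bar x,\bar y$.

\subsection{General graphs}\label{sec:general}
Here $z'=z$ and $r=2$. For $T\subseteq E_i$ and $j\in E_i$, define two numbers in $[0,1]$:
\[
q_T(j)=\frac{v(j\mid T)}{v(T+j)},\qquad\psi_T(j)=\frac{v(j)}{v(j)+v(T)} .
\]
Let $R=R(x/2)$, $q(j)=\Ex\,q_R(j)$ and $\psi(j)=\Ex\,\psi_R(j)$. We use $q(j)$ as the price of $j$ in the tail, and $\log(v(j)/\psi(j))$ as its reward as a head. By Lemma~\ref{lem:sample}(i), the total price is small:
\begin{equation}\label{eq:price}
\sum_jx_jq(j)\le2 .
\end{equation}
The first claim separates the contributions of the head and the tail. Measuring marginal values against a bundle plus a best single item is also the idea behind the endowed valuations of~\cite{GHLVV}.

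\begin{claim}\label{cl:split}
Let $k\in S$ have the largest singleton value in $S$, with $v(k)>0$. For every $T$,
\[
v(S)\,\frac{\psi_T(k)}{v(k)}\le1+\sum_{j\in S-k}q_T(j).
\]
\end{claim}
\begin{proof}
For $j\in S$ we have $v(T+j)\le v(k)+v(T)$, and so $v(j\mid T)\le q_T(j)(v(k)+v(T))$. By~\eqref{eq:upper},
\[
v(S)\le v(k)+v(T)+\sum_{j\in S-k}v(j\mid T)\le\big(v(k)+v(T)\big)\Big(1+\sum_{j\in S-k}q_T(j)\Big).\qedhere
\]
\end{proof}

The second claim shows that the rounding earns the rewards. It makes no assumption on the correlation between the head and the tail.

\begin{claim}\label{cl:reward}
$\sum_{j:v(j)>0}y_j\log\big(v(j)/\psi(j)\big)\le\Ex\log Z+1$.
\end{claim}
\begin{proof}
Let $\varphi(c)=\Ex[1/(c+Z)]$. For $v(j)>0$, Corollary~\ref{cor:round}(b) with $Q(t)=1/(v(j)+t)$ gives
\[
\varphi(v(j))\le\Ex\frac1{v(j)+v(R)}=\frac{\psi(j)}{v(j)} .
\]
The head $a$ has distribution $y$, so the sum in the claim is at most $-\Ex\log\varphi(v(a))$. Since $v(a)\le Z$ and $\varphi$ is decreasing, this is at most $-\Ex\log\varphi(Z)$. Now apply Lemma~\ref{lem:clock}.
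\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:general}]
Draw $K=\lceil\delta^{-2}\log(2m|\A|/\beta)\rceil$ independent copies $T_1,\dots,T_K$ of $R$, and let
\[
\hat q(j)=\delta+\frac1K\sum_{s=1}^Kq_{T_s}(j),\qquad\hat\psi(j)=\delta+\frac1K\sum_{s=1}^K\psi_{T_s}(j).
\]
Define
\[
L_i(\bar x,\bar y)=\sum_{j:v(j)>0}\bar y_j\log\frac{v(j)}{\hat\psi(j)}+\log3-1+\frac13\Big(1+\delta+\sum_j\bar x_j\hat q(j)\Big).
\]
Since $\hat q(j),\hat\psi(j)\in[\delta,2]$, the linear coefficients are at most $B$ in absolute value.

To prove~\eqref{eq:valid}, let $S=M_i^*$ and let $k$ be its head. Average Claim~\ref{cl:split} over $T_1,\dots,T_K$, and add $\delta$ times the inequality $v(S)/v(k)\le1+|S-k|$. This gives
\[
v(S)\,\frac{\hat\psi(k)}{v(k)}\le1+\delta+\sum_{j\in S-k}\hat q(j).
\]
Take logarithms and use $\log t\le\log3-1+t/3$.

By Hoeffding's inequality and a union bound, with probability at least $1-\beta/|\A|$ we have $\hat\psi(j)\ge\psi(j)$ and $\hat q(j)\le q(j)+2\delta$ for all $j$. Claim~\ref{cl:reward} and~\eqref{eq:price} then give
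\[
L_i(z)\le\Ex\log Z+1+\log3-1+\frac{3+\delta+2m\delta}3\le\Ex\log Z+\log(3e)+m\delta,
\]
which is~\eqref{eq:tight}.
\end{proof}

\subsection{Bipartite graphs}\label{sec:bip}
We now prove Lemma~\ref{lem:bip}, with $r=1$. The choice of heads and the function $\ell$ below follow the treatment of additive valuations in~\cite{FL,FHL}. The exponential weighting of marginal values is that of Filmus and Ward~\cite{FW}.

\paragraph{Reselecting the heads}
For each agent, scan her edges in order of decreasing singleton value, and let $y'\le x+y$ consist of the first unit of mass of $x+y$. Put $x'=x+y-y'$. Since $y$ already places one unit on edges of positive value, so does $y'$. Let $z'$ be the vector obtained by making this change for all agents. It lies in $[0,1]^{E(H)}$ and has the same fractional degrees as $z$. The incidence matrix of the bipartite graph $H$ is totally unimodular. Hence $z'\in P$, and we can write $z'$ as a convex combination of factors in polynomial time.

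From now on, $a$ and $Z$ refer to $M(z')$. Rescale $v$ so that the least singleton value in the support of $y'$ is one. Undoing this at the end adds the same constant to $L_i$ and to $\log v$. We then have
\begin{equation}\label{eq:scale}
Z\ge v(a)\ge1,\qquad v(j)\le1\ \text{ whenever }x_j'>0,
\end{equation}
and all singleton values are still at most $U$.

\paragraph{The upper bound}
Let $F$ be the multilinear extension of $v$, and let $\kappa=e/(e-1)$. Draw $s\in[0,1]$ with density $\kappa e^{s-1}$, and then draw $T=R(sx')$. We have
\begin{equation}\label{eq:fw}
\Ex\Big[v(T)+\sum_jx_j'v(j\mid T)\Big]\le\kappa\int_0^1e^{s-1}\Big(F(sx')+\frac{d}{ds}F(sx')\Big)ds=\kappa F(x').
\end{equation}
Let $c$ and $q_j$ be the averages of $v(T)$ and $v(j\mid T)$ over $\lceil2m^2\delta^{-2}\log(|\A|/\beta)\rceil$ independent draws. Then $0\le q_j\le v(j)$, and~\eqref{eq:upper} gives $v(S)\le c+\sum_{j\in S}q_j$ for all $S$. Set
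\[
\sigma=c+\sum_jx_j'q_j,\qquad\nu=\max\{1,(\sigma-\delta)/\kappa\},\qquad h=(1+\kappa)\nu .
\]
By~\eqref{eq:scale}, the random variable in~\eqref{eq:fw} lies in $[0,2m]$. Hoeffding's inequality shows that $\sigma\le\kappa F(x')+\delta$ with probability at least $1-\beta/|\A|$. In that case
\begin{equation}\label{eq:good}
\nu\le\max\{1,F(x')\}.
\end{equation}

Let $\ell(t)=t/h$ for $0\le t\le h$, and $\ell(t)=1+\log(t/h)$ for $t>h$. This function is increasing and concave with $\ell(0)=0$, hence subadditive. It satisfies $1+\log(t/h)\le\ell(t)\le t/h$. Define
\[
L_i(\bar x,\bar y)=\log h-1+\frac ch+\sum_j(\bar x_j+\bar y_j)\,\ell(q_j).
\]
The linear coefficients lie in $[0,1+\log U]$. For $S=M_i^*$ we have
\[
1+\log\frac{v(S)}h\le\ell\Big(c+\sum_{j\in S}q_j\Big)\le\frac ch+\sum_{j\in S}\ell(q_j),
\]
which is~\eqref{eq:valid}.

\paragraph{The approximation guarantee}
Let $\Delta(t)=\ell(t)-1-\log(t/h)$, a nonincreasing function of $t>0$. Note that $L_i(z)=L_i(z')$. We bound $\ell(q_j)$ by $q_j/h$ in the terms with $x'_j$, and by $\ell(v(j))$ in the terms with $y'_j$. Since $\sigma\le\kappa\nu+\delta$ and $v(a)\le Z$, this gives
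\begin{equation}\label{eq:loss}
L_i(z)\le\log h-1+\frac\sigma h+\Ex\,\ell(v(a))\le\Ex\log Z+\frac\kappa{1+\kappa}+\delta+\Ex\,\Delta(Z).
\end{equation}
As $\alpha_0=(1+\kappa)e^{3/10}$, the next claim gives~\eqref{eq:tight} and completes the proof of Lemma~\ref{lem:bip}.

\begin{claim}
If~\eqref{eq:good} holds, then $\Ex\,\Delta(Z)\le\log(1+\kappa)-\frac\kappa{1+\kappa}+\frac3{10}$.
\end{claim}
\begin{proof}
If $\nu=1$, then $\Delta(Z)\le\Delta(1)=\log(1+\kappa)-\kappa/(1+\kappa)$. So let $\nu>1$. By~\eqref{eq:good} and continuity, $F(\theta x')=\nu$ for some $\theta\in(0,1]$. The variable $Y=v(R(\theta x'))$ has mean $\nu$. By~\eqref{eq:scale} and Lemma~\ref{lem:sample}(ii), its variance is at most $\nu$.

We bound $\Delta$ by a quadratic. Let $b=\nu+1$. Taylor's formula gives
\[
\frac{t-b}b-\log\frac tb=(t-b)^2\int_0^1\frac{1-s}{(b+s(t-b))^2}\,ds .
\]
The integral decreases in $t$, and at $t=1$ it equals $A:=(\log b-\nu/b)/\nu^2>0$. Using $\ell(t)\le t/h$, we obtain
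\[
\Delta(t)\le Q(t):=\frac th-1+\log\frac hb-\frac{t-b}b+A(t-b)^2\qquad\text{for }t\ge1 .
\]
Since $h>b$, we have $Q'(b)<0$, so $Q$ has its minimum at some $t_0>b$. The function $\bar Q(t)=Q(\min\{t,t_0\})$ is convex, nonincreasing and at most $Q$. As $\Delta$ is nonincreasing, we still have $\Delta\le\bar Q$ on $[1,\infty)$. Now $Z\ge1$ and $\Ex(Y-b)^2\le\nu+1=b$, so Corollary~\ref{cor:round}(b) gives
\[
\Ex\,\Delta(Z)\le\Ex\,\bar Q(Z)\le\Ex\,\bar Q(Y)\le\Ex\,Q(Y)\le\log(1+\kappa)-\frac\kappa{1+\kappa}+\gamma,
\]
where
\[
\gamma=-\log\Big(1+\frac1\nu\Big)+\frac1{\nu+1}+\frac{(\nu+1)\log(\nu+1)-\nu}{\nu^2}.
\]
Finally, we use $\frac{2t}{2+t}\le\log(1+t)\le\frac{t(6+t)}{6+4t}$ for $t\ge0$; both inequalities follow by differentiation. They yield
\[
\gamma\le-\frac2{2\nu+1}+\frac1{\nu+1}+\frac{\nu+3}{4\nu+6}
=\frac3{10}-\frac{(\nu-3)^2(2\nu+3)+3(\nu-1)}{10(\nu+1)(2\nu+1)(2\nu+3)}\le\frac3{10}.\qedhere
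\]
\end{proof}

\section{Phase IV: Finding a good fractional point}\label{sec:ascent}
We use the online gradient method of Zinkevich~\cite{Zin}. Projections are approximated by Frank--Wolfe steps~\cite{FrW}, so every iterate is an explicit convex combination of factors.

\begin{proof}[Proof of Lemma~\ref{lem:ascent}]
The squared diameter of $P$ is at most $D=5m$. Let
\[
\Gamma=D(B+1)^2,\qquad\eta=\delta/\Gamma,\qquad\tau=\eta\delta/2,\qquad T=\lceil D/(2\eta\delta)\rceil .
\]
Let $z_1$ be any vertex of $P$. Given $z_t$ and $L_t$, compute a rational vector $g_t$ within $\delta$ of the gradient of $L_t$ in each coordinate. Then $\|g_t\|^2\le\Gamma$. Put $u=z_t+\eta g_t$.

Starting from $z=z_t$, repeat the following step. Find a vertex $s$ of $P$ that maximizes $\langle u-z,s\rangle$; this is a maximum-weight factor problem. If $\langle u-z,s-z\rangle\le\tau$, stop and set $z_{t+1}=z$. Otherwise replace $z$ by $z+(\tau/D)(s-z)$.

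Each replacement decreases $\|u-z\|^2$ by at least $\tau^2/D$, and initially $\|u-z\|^2\le\eta^2\Gamma$. So there are at most $4\Gamma D/\delta^2$ replacements. Each adds one factor to the convex combination and multiplies the old coefficients by a fixed rational number. All encoding lengths therefore remain polynomial.

The stopping condition gives $\langle u-z_{t+1},z^*-z_{t+1}\rangle\le\tau$. Hence
\[
\|z_{t+1}-z^*\|^2\le\|u-z^*\|^2+2\tau\le\|z_t-z^*\|^2-2\eta\langle g_t,z^*-z_t\rangle+\eta^2\Gamma+2\tau .
\]
Summing over $t$ gives
\[
\frac1T\sum_{t=1}^T\langle g_t,z^*-z_t\rangle\le\frac D{2\eta T}+\frac{\eta\Gamma}2+\frac\tau\eta\le2\delta .
\]
Since $\|z^*-z_t\|_1\le5m$, some $t$ has $L_t(z^*)-L_t(z_t)\le2\delta+5m\delta\le7m\delta$. The lemma follows from $L_t(z^*)\ge\log\opt$.
\end{proof}

\section{Scope and limits of the model}\label{sec:limits}
Quotas can also express a bound on the total number of contracts. In the \emph{public goods} problem~\cite{GKM}, we choose at most $k\le m$ of $m$ goods, and every agent evaluates the whole chosen set.

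\begin{corollary}
If each public good affects the valuations of at most two agents, then weighted NSW with monotone submodular valuations has a randomized polynomial-time $(3e+\eps)$-approximation.
\end{corollary}
\begin{proof}
Represent each good by an edge between the agents it affects, adding new endpoints of weight zero where necessary. Add a hub of weight zero. Join each vertex $i$ of degree $d_i$ to the hub by $d_i$ parallel edges of no value, and set both quotas of $i$ to $d_i$. Every set of $s$ goods can be completed by hub edges to meet these quotas, and the hub then has degree $2m-2s$. Give the hub the quotas $2m-2k$ and $2m$, and apply Theorem~\ref{thm:main}.
\end{proof}

Two natural extensions of~\eqref{eq:problem} admit no approximation at all.

\begin{proposition}
Even with equal weights, additive valuations with singleton values in $\{0,1\}$, and no lower quotas, it is NP-hard to decide whether $\opt>0$ if
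\begin{enumerate}[label=(\roman*)]
\item contracts may have three parties, or
\item the market is many-to-one and each firm has a partition matroid constraint.
\end{enumerate}
\end{proposition}
\begin{proof}
We reduce from perfect three-dimensional matching, with triples in $X\times Y\times Z$ and $|X|=|Y|=|Z|$. For (i), make each element an agent with upper quota one, who has value one for every triple that contains her.

For (ii), the firms are $X\cup Z$, and the workers are $Y$ and the triples. Each triple $t=(x,y,z)$ gives three edges $xy$, $xt$ and $zt$. Firm $x$ may use at most one of the first two. All workers and all firms in $Z$ have upper quota one. Firm $x$ has value zero for $xt$, and all other values are one.

Suppose that the NSW is positive. Then every $x$ uses the edge $xy$ of some triple $t=(x,y,z)$, and worker $t$ must use $zt$. By the quotas of $Y$ and $Z$, these triples are disjoint, so they form a perfect matching. Conversely, given a perfect matching, use $xy$ and $zt$ for its triples and $xt$ for all other triples. Every participant then has value one.
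\end{proof}

\section{Conclusions and future work}\label{sec:concl}
Weighted Nash social welfare with submodular valuations can be approximated within a constant factor in every market of bilateral contracts with quotas. The hardness threshold $e/(e-1)$ of the one-sided problem~\cite{GKK} applies here as well, and a considerable gap remains. Remark~\ref{rem:tight} shows that odd cycles cause a real loss in rounding, but we do not know whether they make NSW itself harder to approximate. It would also be interesting to find a deterministic algorithm, and to handle subadditive valuations with equal weights using demand queries.

\end{document}
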